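\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\HRH}{HRH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Intersection numbers on $\QQ$-homology manifolds]{Intersection Numbers on $\QQ$-Homology Manifolds: The Failure of Positivity}
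\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a rational homology manifold, Poincar\'e duality attaches a local intersection number to two subvarieties of complementary dimension that meet at an isolated point. We show that this number need not be positive. Every integer occurs for a pair of smooth surfaces on a four-dimensional hypersurface which is a topological manifold. There are similar examples with $k$-rational singularities for every $k$. We also show that positivity holds for divisors when $\HRH(Z)\geq 1$, and that Serre's dimension inequality holds on a hypersurface $Z$ for subvarieties of codimension at most $\HRH(Z)$. Both bounds on the codimension are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be irreducible subvarieties of a smooth complex variety $Z$. Intersection theory on $Z$ starts from two facts \cite{Serre}.
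\begin{enumerate}
\item (\emph{Dimension inequality}) Every component of $A\cap B$ has dimension at least $\dim A+\dim B-\dim Z$.
\item (\emph{Positivity}) If $\dim A+\dim B=\dim Z$ and $x$ is an isolated point of $A\cap B$, then $(A\cdot B)_{Z,x}>0$.
\end{enumerate}

The number in (2) is topological, and its definition uses only Poincar\'e duality. It therefore makes sense when $Z$ is a rational homology manifold, where it is the cup product of the cycle classes of $A$ and $B$. Positivity is known for surfaces by work of Mumford \cite{Mumford}, and for quotient singularities by passing to a smooth cover (see \cite{BM}).

Dirks--Olano--Raychaudhury \cite{DOR,DOR2} and Park--Popa \cite{PP} have shown that much of the Hodge theory of smooth varieties depends only on Poincar\'e duality, or on part of it. The relevant part is measured by the \emph{Hodge rational homology level} $\HRH(Z)$. For $Z$ of pure dimension $d$, this is the supremum of the integers $k\geq -1$ such that the duality maps of Du Bois complexes
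\[
\underline{\Omega}^p_Z\to \mathbb D_Z(\underline{\Omega}_Z^{d-p})[-d]
\]
are isomorphisms for $0\le p\le k$. It is infinite exactly for rational homology manifolds. In this paper we ask whether (1) and (2) are also consequences of Poincar\'e duality.

\medskip
\noindent{\bf Failure of positivity.} Our main result says that (2) is not, even under the strongest topological hypothesis on $Z$.

\begin{intro-theorem}\label{thm-main}
For every integer $r$ there are a hypersurface $Z$ in a Zariski neighborhood of $0\in\CC^5$, singular only at $0$, and smooth algebraic surfaces $A,B\subseteq Z$ with $A\cap B=\{0\}$, such that $Z$ is a topological manifold and
\[
(A\cdot B)_{Z,0}=r .
\]
\end{intro-theorem}

The equations are explicit. They are equisingular deformations of quasi-homogeneous polynomials similar to those of Brieskorn \cite{Brieskorn}. If we only ask for a rational homology manifold, there is a very short example: the two planes $V(y,u,v)$ and $V(y,u-z,v-x)$ have intersection number $-\frac15$ on the rational singularity
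\[
y(x^2+y^5)+z(zv-xu)+u^4(u-z)+v^5(v-x)=0
\]
(Example~\ref{ex-rational}). Imposing higher rational singularities does not restore positivity.

\begin{intro-corollary}\label{cor-krational}
For all integers $r$ and $k\ge 0$ there is an isolated $k$-rational hypersurface singularity of dimension $2k+6$ which is a topological manifold, and which contains two smooth subvarieties of dimension $k+3$ that meet only at the singular point, with intersection number $r$.
\end{intro-corollary}

\begin{remark*}
Negative values of Serre's Euler characteristic $\chi(M,N)$ on singular rings go back to Dutta--Hochster--McLaughlin \cite{DHM}. Starting from their example, Ma \cite{Ma} recently disproved the Peskine--Szpiro dimension inequality for modules of finite projective dimension. KC \cite{KC} obtained counterexamples in which both modules have finite projective dimension. The example of \cite{DHM} lives on the three-dimensional node, where Poincar\'e duality fails. Theorem~\ref{thm-main} concerns the topological intersection number of subvarieties, on a space where Poincar\'e duality holds with integer coefficients.
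\end{remark*}

\noindent{\bf What the HRH level does imply.} It follows from \cite{DOR} that a subvariety of codimension at most $\HRH(Z)$ has a cycle class, so its intersection numbers are defined (see \S\ref{sec-classes}).

\begin{intro-theorem}\label{thm-positive}
Let $Z$ be a pure-dimensional variety and let $A,B\subseteq Z$ be irreducible closed subvarieties. Assume that $c=\operatorname{codim}_Z(A)\le \HRH(Z)$.
\begin{enumerate}
\item\label{it-div} If $c=1$, then the dimension inequality and positivity hold for $A$ and $B$.
\item\label{it-hyp} If $Z$ has hypersurface singularities, then the dimension inequality holds for $A$ and $B$.
\end{enumerate}
\end{intro-theorem}

The first part extends Mumford's argument to higher dimensions. The second is a topological counterpart of results of Hochster \cite{Hochster} and Dao \cite{Dao}. It allows singular loci of any dimension, and its bound on $c$ is sharp (Example~\ref{ex-quadric}). The two theorems determine exactly when positivity follows from Poincar\'e duality.

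\begin{intro-corollary}\label{cor-dichotomy}
Let $a,b\ge1$. Positivity holds for all subvarieties of dimensions $a$ and $b$ on all rational homology manifolds of dimension $a+b$ if and only if $\min\{a,b\}=1$.
\end{intro-corollary}

By Theorem~\ref{thm-positive}, the dimension inequality holds on rational homology manifolds that have dimension at most four or have hypersurface singularities. We have not been able to decide it for the others.

The idea behind Theorem~\ref{thm-main} is to put $A$ in a complete intersection $A\cup A'$ on $Z$, whose intersection number with $B$ is a mapping degree. We then degenerate $Z$ equisingularly to a Thom--Sebastiani sum. In the limit $B$ meets $A$ along a curve, but it still meets $A'$ only at the origin. A product formula computes $(A'\cdot B)$ there, and this number can exceed the total $(A\cdot B)+(A'\cdot B)$.

\medskip
\noindent\textbf{Outline.} Section~\ref{sect-prelim} recalls cycle classes and semi-quasi-homogeneous singularities. In Section~\ref{sect-numbers} we prove Theorem~\ref{thm-positive} (\S\ref{sec-positive}) and a formula for intersection numbers on fourfolds (Proposition~\ref{prop-formula}). Section~\ref{sect-examples} contains the examples. Theorem~\ref{thm-main} is proven in \S\ref{sec-manifold}, and the two corollaries in \S\ref{sec-higher}.

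\section{Preliminaries}\label{sect-prelim}

Varieties are reduced and of finite type over $\CC$. Cohomology is taken in the Euclidean topology, with rational coefficients. In local statements we shrink neighborhoods without mention.

\subsection{Cycle classes and intersection numbers}\label{sec-classes}
Let $Z$ have pure dimension $d$, and let $D_Z$ be its topological dualizing complex. The fundamental class gives a morphism
\[
\psi_Z\colon \QQ_Z\to D_Z[-2d],
\]
and $Z$ is a \emph{rational homology manifold} if $\psi_Z$ is an isomorphism. By \cite[Thm.~H]{DOR}, if $\HRH(Z)\geq c\geq 0$, then for all $x\in Z$ we have
\begin{equation}\label{eq-DOR}
\dim H^{2d}_{\{x\}}(Z)=1,\qquad H^{2d-\ell}_{\{x\}}(Z)=0\quad\text{for }0<\ell\le 2c+1 .
\end{equation}
This is the only consequence of the hypothesis $\HRH(Z)\ge c$ that we use.

\begin{lemma}\label{lem-class}
Let $A\subseteq Z$ be closed of pure codimension $c\le\HRH(Z)$. Then $\psi_Z$ induces an isomorphism $H^{2c}_A(Z)\cong H^{\rm BM}_{2d-2c}(A)$.
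\end{lemma}

\begin{proof}
The stalk of $\mathcal H^\ell(D_Z[-2d])$ at $x$ is dual to $H^{2d-\ell}_{\{x\}}(Z)$. By \eqref{eq-DOR}, the cone of $\psi_Z$ has no cohomology sheaves in degrees at most $2c+1$. Hence its cohomology with supports in $A$ vanishes in those degrees.
\end{proof}

We write $\cl_Z(A)\in H^{2c}_A(Z)$ for the class corresponding to $[A]$. The group $H^{\rm BM}_{2d-2c}(A)$ has the components of $A$ as a basis, so an element of $H^{2c}_A(Z)$ is determined by its restriction near general points of $A$. Where $A$ and $Z$ are both smooth, $\cl_Z(A)$ is the Thom class.

\begin{definition}
Let $A$ be as above, let $B\subseteq Z$ be closed of pure dimension $c$, and let $x$ be an isolated point of $A\cap B$. Near $x$, the restriction $\cl_Z(A)|_B$ lies in $H^{2c}_{\{x\}}(B)$, and we set
\[
(A\cdot B)_{Z,x}=\langle \cl_Z(A)|_B,[B]\rangle\in\QQ .
\]
We omit $x$ when it is the origin of an affine space.
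\end{definition}

On a rational homology manifold this number is $\cl_Z(A)\cup\cl_Z(B)\in H^{2d}_{\{x\}}(Z)=\QQ$, so it is symmetric in $A$ and $B$. At an isolated singular point it is the linking number of the links of $A$ and $B$ in the link of $Z$. At a smooth point it is the usual positive intersection multiplicity \cite[Ch.~19]{Fulton}. The definition applies equally to analytic germs $A$ and $B$.

\subsection{Semi-quasi-homogeneous singularities}
Give the coordinates $t_1,\dots,t_m$ of $\CC^m$ positive rational weights $w_1,\dots,w_m$. Let $f_0$ be quasi-homogeneous of weight $1$, with an isolated critical point at $0$. A polynomial $f$ is \emph{semi-quasi-homogeneous with principal part $f_0$} if every monomial of $f-f_0$ has weight greater than $1$. The next lemma is well known (see \cite{Damon}).

\begin{lemma}\label{lem-trivial}
Let $F(t,\lambda)=F_\lambda(t)$ be a polynomial such that every $F_\lambda$ is semi-quasi-homogeneous with principal part $f_0$. Near each point of $\{0\}\times\CC$, the projection $V(F)\to\CC$ is smooth away from $\{0\}\times\CC$, and it is topologically trivial by a trivialization that preserves $\{0\}\times \CC$.
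\end{lemma}

\begin{proof}
Choose $M>0$ such that all $M/w_i$ are integers, and put
\[
\rho=\Big(\sum_i|t_i|^{2M/w_i}\Big)^{1/2M},\qquad N=\sum_i\rho^{2w_i}|\partial_iF|^2 .
\]
For small $\rho$, and locally uniformly in $\lambda$, we have $N\ge \epsilon\rho^2$ for some $\epsilon>0$, as well as $\partial_\lambda F=O(\rho)$ and $\partial_iF=O(\rho^{1-w_i})$. The first estimate gives smoothness. The vector field
\[
\xi=\partial_\lambda-\frac{\partial_\lambda F}{N}\sum_i\rho^{2w_i}\,\overline{\partial_iF}\,\partial_i
\]
annihilates $F$, and its $i$-th coefficient is $O(\rho^{w_i})$. Thus $\xi(\log\rho)$ is bounded. The flows of the real and imaginary parts of $\xi$ therefore extend continuously across $t=0$, and they give the trivialization.
\end{proof}

In particular, the germs $(V(f),0)$ and $(V(f_0),0)$ are homeomorphic. The topology of the latter can be read from the monodromy of $f_0$.

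\begin{lemma}\label{lem-milnor}
Assume $m\geq3$. If $1$ is not an eigenvalue of the monodromy of $f_0$, then $V(f)$ is a rational homology manifold near $0$. If $m\ge4$ and the order of every eigenvalue has two distinct prime factors, then $V(f)$ is a topological manifold near $0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the characteristic polynomial of the monodromy. By \cite[\S8]{Milnor}, the link of $V(f_0)$ is a rational homology sphere if $\Delta(1)\ne0$. For $m\geq4$, it is homeomorphic to a sphere if $\Delta(1)=\pm1$. Now $\Delta$ is a product of cyclotomic polynomials $\Phi_\ell$, and $\Phi_\ell(1)=1$ when $\ell$ has two distinct prime factors.
\end{proof}

For a sum of functions in disjoint sets of variables, the eigenvalues are the products of the eigenvalues of the summands \cite{ST}. The eigenvalues of $t^\ell$ are the nontrivial $\ell$-th roots of unity. Those of $y(x^2+y^{p-1})$ are $2p$-th roots of unity, because its weights are
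\begin{equation}\label{eq-weights}
\wt(y)=\frac1p,\qquad \wt(x)=\frac12-\frac1{2p}.
\end{equation}

\section{Intersection Numbers}\label{sect-numbers}

\subsection{Divisors and hypersurfaces}\label{sec-positive}
We first make a reduction. Suppose that $A$ has codimension $c$, and that a component of $A\cap B$ has dimension less than $\dim B-c$. Choose a general point $x$ of this component, and cut $B$ by $\dim B-c-1$ general hypersurfaces through $x$. This shows that, to prove the dimension inequality, it is enough to exclude the following situation:
\begin{equation}\label{eq-bad}
B\text{ is irreducible of dimension }c+1,\text{ and }x\text{ is isolated in }A\cap B .
\end{equation}
We may further assume that $Z$ is affine and that $A\cap B=\{x\}$.

\begin{proof}[Proof of Theorem~\ref{thm-positive}\eqref{it-div}]
By \eqref{eq-DOR}, $Z$ is analytically irreducible at every point. Its normalization is therefore a homeomorphism, which identifies the fundamental classes of subvarieties. Since \eqref{eq-DOR} is a topological condition, we may assume that $Z$ is normal.

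Let $\pi\colon Y\to Z$ be a projective resolution. The group $H^2_{\pi^{-1}(A)}(Y)$ has the divisorial components of $\pi^{-1}(A)$ as a basis. Hence $\pi^*\cl_Z(A)$ is the class of a $\QQ$-divisor $\Theta$ supported on $\pi^{-1}(A)$. We have $\pi_*\Theta=A$, because $Z$ is smooth at a general point of $A$. Also $\Theta$ has degree zero on every contracted curve, because its cohomology class comes from $Z$. By the negativity lemma \cite[Lem.~3.39]{KM}, $\Theta$ is effective and its support contains every fiber that it meets. So its support is $\pi^{-1}(A)$.

Let $A\cap B=\{x\}$ and $\dim B\in\{1,2\}$. Choose an irreducible closed subvariety of $Y$ that maps onto $B$ with finite generic degree $\delta$, and let $\widetilde B$ be its normalization. The pullback of $\Theta$ to $\widetilde B$ is a nonzero effective divisor, supported over $x$. If $B$ is a curve, the degree of this divisor is $\delta\,(A\cdot B)_{Z,x}$, which proves positivity. If $B$ is a surface, the divisor is exceptional and numerically trivial for the birational part of the Stein factorization of $\widetilde B\to B$. This contradicts the negativity lemma, so \eqref{eq-bad} cannot occur.
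\end{proof}

\begin{remark}\label{rmk-mumford}
When $Z$ is a normal surface, $\Theta$ is the pullback of $A$ defined in \cite{Mumford}. On a normal surface that is a rational homology manifold, our intersection numbers thus agree with Mumford's.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-positive}\eqref{it-hyp}]
Assume \eqref{eq-bad}, and write $\iota\colon Z=V(f)\hookrightarrow X$ with $X$ smooth of dimension $d+1$. Then $D_Z[-2d]=\iota^!\QQ_X[2]$. The composition
\[
\QQ_Z\xrightarrow{\ \psi_Z\ }\iota^!\QQ_X[2]\longrightarrow \iota^*\QQ_X[2]=\QQ_Z[2]
\]
is the element $c_1(\mathcal O_X(Z))|_Z$ of $H^2(Z)$, which is zero because $Z$ is principal. On cohomology with supports in $A$, the first arrow sends $\cl_Z(A)$ to $\cl_X(A)$, and the second is restriction to $Z$. Hence
\[
\cl_X(A)|_Z=0\quad\text{in }H^{2c+2}_A(Z).
\]
Since $B\subseteq Z$, we get $(A\cdot B)_{X,x}=0$. But $A$ and $B$ have complementary dimensions in the smooth variety $X$, so this number is positive. This is a contradiction.
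\end{proof}

\subsection{Deformations and products}
We need two tools for computing intersection numbers.

\begin{lemma}\label{lem-conservation}
Let $F_\lambda$ be as in Lemma~\ref{lem-trivial}, and assume that $V(f_0)$ is a rational homology manifold. Let $A\subseteq\CC^m$ be a positive-dimensional subvariety that is contained, with pure codimension $c$, in every $Z_\lambda=V(F_\lambda)$. Let $\varphi_\lambda\colon(\CC^c,0)\to(Z_\lambda,0)$, for $\lambda\in\CC$, be a holomorphic family of embeddings with images $B_\lambda$. Assume that, near $\{0\}\times\CC$, we have $\varphi_\lambda(s)\in A$ if and only if $s=0$. Then $(A\cdot B_\lambda)_{Z_\lambda}$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
It suffices to work over a small disc $T\subseteq\CC$. By Lemma~\ref{lem-trivial}, the total space $\mathcal Z=V(F)$ is a rational homology manifold near $\{0\}\times T$, so the class $\theta=\cl_{\mathcal Z}(A\times T)$ is defined. The projection $\mathcal Z\to T$ is smooth at general points of $A\times\{\lambda\}$. Hence $\theta|_{Z_\lambda}$ is the Thom class at general points of $A$, and so it equals $\cl_{Z_\lambda}(A)$.

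Let $U\subseteq \CC^c$ be a small ball. The pullback of $\theta$ by $(s,\lambda)\mapsto(\varphi_\lambda(s),\lambda)$ lies in $H^{2c}_{\{0\}\times T}(U\times T)=\QQ$. It has the same value on every slice $U\times\{\lambda\}$, and this value is $(A\cdot B_\lambda)_{Z_\lambda}$.
\end{proof}

\begin{lemma}\label{lem-product}
Let $W=V(g)\subseteq\CC^m$ have an isolated singularity at $0$. Let $\Gamma=V(\gamma)$ and $\Gamma'=V(\gamma')$ be plane curves through $0$, with $\gamma\gamma'$ reduced, and set
\[
Z=V(\gamma\gamma'+g)\subseteq\CC^2\times\CC^m .
\]
Assume that $W$ and $Z$ are rational homology manifolds near $0$. If $C,C'\subseteq W$ have complementary positive dimensions and meet only at $0$, then
\[
\big((\Gamma\times C)\cdot(\Gamma'\times C')\big)_Z=(\Gamma\cdot\Gamma')_{\CC^2}\,(C\cdot C')_W .
\]
\end{lemma}

\begin{proof}
The divisor of $\gamma$ on $Z$ is $S=\Gamma\times W$. Let $\tau\in H^2_S(Z)$ be the pullback by $\gamma$ of the orientation class in $H^2_{\{0\}}(\CC)$. Put $c=\operatorname{codim}_W(C)$. The product
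\[
H^2_S(Z)\otimes H^{2c}_{\Gamma\times C}(S)\to H^{2c+2}_{\Gamma\times C}(Z)
\]
defines a class $\tau\cdot\mathrm{pr}_W^*\cl_W(C)$. At general points of $\Gamma\times C$, the varieties $\Gamma\times C\subseteq S\subseteq Z$ are smooth and this class is the Thom class. So it equals $\cl_Z(\Gamma\times C)$. Its restriction to $\Gamma'\times C'$ is the external product of $\cl_{\CC^2}(\Gamma)|_{\Gamma'}$ and $\cl_W(C)|_{C'}$. Evaluating on the fundamental class gives the formula.
\end{proof}

\subsection{A formula on fourfolds}\label{sec-formula}
Fix integers $p\geq2$ and $j\geq1$, and give $x$ and $y$ the weights \eqref{eq-weights}. Let $g$ be a quasi-homogeneous polynomial of weight $1$ on $\CC^3$, with an isolated critical point. Let $(z,\alpha,\beta)$ be a polynomial coordinate system on $\CC^3$ centered at $0$. We do not require it to respect the weights. Let $G$ be a polynomial on $\CC_x\times\CC^3$, and assume the following.
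\begin{enumerate}
\item[(a)] Every monomial of $G-g$ has weight greater than $1$.
\item[(b)] $G$ vanishes on $V(\alpha,\beta)$ and on $V(\alpha-z^j,\beta-x)$.
\item[(c)] Both $V(g)$ and $V\big(y(x^2+y^{p-1})+g\big)$ are rational homology manifolds.
\end{enumerate}
By (b), the fourfold
\[
Z=V\big(y(x^2+y^{p-1})+G\big)\subseteq\CC^5
\]
contains the smooth surfaces
\[
A=V(y,\alpha,\beta),\qquad B=V(y,\ \alpha-z^j,\ \beta-x),
\]
and $A\cap B=\{0\}$. Similarly, the surface $W=V(G|_{x=0})\subseteq\CC^3$ contains the smooth curves
\[
C=V(\alpha,\beta),\qquad C'=V(\alpha-z^j,\beta),
\]
and $C\cap C'=\{0\}$. By (a), (c) and Lemma~\ref{lem-trivial}, both $Z$ and $W$ are rational homology manifolds near $0$, with isolated singularities.

\begin{proposition}\label{prop-formula}
In this setting,
\[
(A\cdot B)_Z=j-2\,(C\cdot C')_W .
\]
\end{proposition}

\begin{proof}
Let $\Gamma=V(x^2+y^{p-1})$ and $\Gamma'=V(y)$ in the $(x,y)$-plane. Then $A=\Gamma'\times C$, and we put $A'=\Gamma\times C$.

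The zero scheme of $(\alpha,\beta)\colon Z\to\CC^2$ is the hypersurface $y(x^2+y^{p-1})=0$ in the $(x,y,z)$-space. It is reduced and equals $A\cup A'$. Thus $(\alpha,\beta)$ is a submersion at general points of $A\cup A'$, and the pullback of the orientation class in $H^4_{\{0\}}(\CC^2)$ is $\cl_Z(A)+\cl_Z(A')$. In the coordinates $(x,z)$ on $B$, the map $(\alpha,\beta)$ is $(z^j,x)$. It vanishes only at the origin and has degree $j$. Therefore
\begin{equation}\label{eq-sum}
(A\cdot B)_Z+(A'\cdot B)_Z=j .
\end{equation}

To compute the second term, set
\[
F_\lambda=y(x^2+y^{p-1})+G(\lambda x,\,\cdot\,),\qquad B_\lambda=V(y,\ \alpha-z^j,\ \beta-\lambda x).
\]
By (a), the $F_\lambda$ are semi-quasi-homogeneous with a common principal part. By (b), $Z_\lambda=V(F_\lambda)$ contains $A'$ and $B_\lambda$. Each $B_\lambda$ is parametrized by $(x,z)$. At a point of $A'\cap B_\lambda$ we have $z^j=\alpha=0$ and $x^2=-y^{p-1}=0$. This holds for every $\lambda$, including $\lambda=0$. So Lemma~\ref{lem-conservation} gives $(A'\cdot B)_Z=(A'\cdot B_0)_{Z_0}$.

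Finally, $F_0=y(x^2+y^{p-1})+G|_{x=0}$ and $B_0=\Gamma'\times C'$. Since $(\Gamma\cdot\Gamma')_{\CC^2}=2$, Lemma~\ref{lem-product} gives
\[
(A'\cdot B_0)_{Z_0}=2\,(C\cdot C')_W .
\]
Substituting into \eqref{eq-sum} finishes the proof.
\end{proof}

\section{Examples}\label{sect-examples}

\subsection{Topological manifolds}\label{sec-manifold}
Fix an even integer $n\geq4$, and put $e=n(n+1)$. Choose a prime $p>e+1$ and an integer $i$ with
\begin{equation}\label{eq-range}
2\le i\le \tfrac12(n^2-n-4).
\end{equation}
Set $j=n+i$, and note that $j\le n^2-1$. On $\CC^3$, with coordinates $u,v,z$, let
\[
h=u^{n+1}-v^n,\qquad g=h+z^{e+1}.
\]
The weights of $g$ are $\wt(u)=\frac{n}{e}$, $\wt(v)=\frac{n+1}{e}$ and $\wt(z)=\frac1{e+1}$.

We also use a second grading, which we call the \emph{degree}:
\[
\deg z=1,\qquad \deg u=n,\qquad \deg v=n+1 .
\]
The polynomial $h$ is homogeneous of degree $e$. For a monomial $\mu$ in $u,v,z$ we have
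\begin{equation}\label{eq-compare}
\wt(\mu)\geq\frac{\deg\mu}{e+1},\quad\text{with strict inequality if $\mu$ involves $u$ or $v$.}
\end{equation}

Define
\[
\alpha=u-z^n,\qquad \beta=nv-(n+1)zu+z^{n+1}.
\]
These are homogeneous of degrees $n$ and $n+1$. The functions $(z,\alpha,\beta)$ form a polynomial coordinate system, with inverse
\begin{equation}\label{eq-inverse}
u=z^n+\alpha,\qquad v=z^{n+1}+\tfrac{n+1}{n}z\alpha+\tfrac1n\beta .
\end{equation}
Substitute \eqref{eq-inverse} into $h$ and expand in $\alpha$ and $\beta$. The constant term vanishes. The coefficient of $\alpha$ is $(n+1)z^{n^2}-(n+1)z^{n^2}=0$, and the coefficient of $\beta$ is $-z^{n^2-1}$. Hence we can write
\[
h=-z^{n^2-1}\beta+c_1\alpha^2+c_2\alpha\beta+c_3\beta^2,
\]
where $c_1,c_2,c_3$ are homogeneous of degrees $e-2n$, $e-2n-1$ and $e-2n-2$. With $\alpha'=\alpha-z^j$ and $\beta'=\beta-x$, we set
\begin{equation}\label{eq-G}
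G=z^{n^2-1-j}(x\alpha-z^j\beta)+\big(c_1+z^{e+1-2n}\big)\alpha\alpha'+c_2\,\alpha'\beta+c_3\,\beta\beta' .
\end{equation}

\begin{lemma}\label{lem-conditions}
These data satisfy conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of \S\ref{sec-formula}, and $Z$ is a topological manifold near $0$.
\end{lemma}

\begin{proof}
Each summand of \eqref{eq-G} vanishes when $\alpha=\beta=0$ and when $\alpha'=\beta'=0$. This gives (b).

For (a), expanding \eqref{eq-G} gives $G-g=R_1+R_2+xR_3$, where
\begin{align*}
R_1&=z^{e+1-2n}(u^2-2uz^n),\\
R_2&=-z^j\big(c_1\alpha+c_2\beta+z^{e+1-2n}\alpha\big),\\
R_3&=z^{n^2-1-j}\alpha-c_3\beta .
\end{align*}
The monomials of $R_1$ have degree $e+1$ and involve $u$. Those of $R_2$ have degree at least $e+i\geq e+2$. All of these have weight greater than $1$ by \eqref{eq-compare}. The monomials of $R_3$ have degree at least $n^2-1-i$, which is at least $\frac{e+2}{2}$ by \eqref{eq-range}. So the monomials of $xR_3$ have weight at least
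\[
\frac12-\frac1{2p}+\frac{e+2}{2(e+1)}=1+\frac1{2(e+1)}-\frac1{2p}>1 .
\]

The integers $n+1$, $e+1$ and $2pn$ are pairwise coprime, since $n$ is even and $p$ is a prime larger than $e+1$. Every monodromy eigenvalue of $g$, or of $y(x^2+y^{p-1})+g$, has the form $\zeta_1\zeta_2\zeta_3$ with
\[
\zeta_1^{\,n+1}=\zeta_2^{\,e+1}=\zeta_3^{\,2pn}=1,\qquad \zeta_1\neq1,\qquad \zeta_2\ne1 .
\]
Its order is therefore divisible by a prime factor of $n+1$ and by a prime factor of $e+1$. Lemma~\ref{lem-milnor} gives (c) and the last assertion.
\end{proof}

\begin{lemma}\label{lem-curves}
We have $(C\cdot C')_W=i+1$.
\end{lemma}

\begin{proof}
The surface $W$ is normal near $0$, as it has an isolated hypersurface singularity there. Consider the weighted blow-up of $\CC^3$ defined by the degree, and let $\widetilde W$ be the normalization of the strict transform of $W$.

By the expansion in the previous proof,
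\[
G|_{x=0}=h+z^{e+1-2n}\alpha^2+(\text{terms of degree at least }e+2).
\]
So the exceptional set $E\subseteq\widetilde W$ is finite over the curve $V(h)\subseteq\mathbb P(1,n,n+1)$. All but one point of that curve lie in the smooth chart given by $u=z^nU$ and $v=z^{n+1}V$. In this chart the strict transform has equation
\[
U^{n+1}-V^n+z(U-1)^2+z^2(\cdots)=0 .
\]
It is smooth along $z=0$, and $z=0$ cuts out a reduced irreducible curve on it. In particular, $E$ is irreducible.

Write $\divi(\alpha)=nE+H$ on $\widetilde W$, using $\alpha=z^n(U-1)$. The homogeneous polynomial $\alpha$ does not vanish at the point of $V(h)$ outside the chart, so $H$ meets $E$ only inside the chart. It follows that $E$ is $\QQ$-Cartier. The curves $H$ and $E$ meet transversally at the $n$ points where $U=1$ and $V^n=1$. From $E\cdot\divi(\alpha)=0$ we get $E^2=-1$.

By \eqref{eq-inverse}, the strict transforms of $C$ and $C'$ are
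\[
\widetilde C=\{U=V=1\},\qquad \widetilde C'=\big\{U=1+z^i,\ V=1+\tfrac{n+1}{n}z^i\big\}.
\]
Both meet $E$ only at $(z,U,V)=(0,1,1)$, where $z$ and $U$ are local coordinates on $\widetilde W$. Hence
\[
\widetilde C\cdot E=\widetilde C'\cdot E=1,\qquad \widetilde C\cdot\widetilde C'=i .
\]
The $\QQ$-Cartier divisor $\widetilde C+E$ has degree zero on $E$, so its pullback to a resolution is Mumford's pullback of $C$. By Remark~\ref{rmk-mumford},
\[
(C\cdot C')_W=(\widetilde C+E)\cdot\widetilde C'=i+1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Remove from $\CC^5$ the singular points of $Z$ other than the origin. Then $Z$ is a topological manifold by Lemma~\ref{lem-conditions}. Proposition~\ref{prop-formula} and Lemma~\ref{lem-curves} give
\[
(A\cdot B)_Z=(n+i)-2(i+1)=n-2-i .
\]
Given $r$, take $i=n-2-r$. This satisfies \eqref{eq-range} for all sufficiently large even $n$.
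\end{proof}

\begin{example}
Take $n=4$ and $p=23$. The principal part of the equation of $Z$ is
\[
yx^2+y^{23}+u^5-v^4+z^{21}.
\]
The choices $i=2,3,4$ give the intersection numbers $0,-1,-2$.
\end{example}

\begin{remark}
When $r\le0$, the germ $A$ is not a set-theoretic complete intersection in $Z$. Indeed, suppose that two functions cut it out. They pull the orientation class of $\CC^2$ back to a positive multiple of $\cl_Z(A)$, and they restrict to a finite map on $B$. This forces $(A\cdot B)_Z>0$.
\end{remark}

\subsection{Higher dimensions}\label{sec-higher}
Let $Z=V(f)$, $A$ and $B$ be as in \S\ref{sec-manifold}, with $(A\cdot B)_Z=r$.

\begin{proof}[Proof of Corollary~\ref{cor-krational}]
For $m\ge0$, introduce variables $s_1,t_1,\dots,s_m,t_m$ of weight $\frac12$, and put
\[
Z_m=V\Big(f+\sum_{\ell=1}^m s_\ell t_\ell\Big),\qquad A_m=A\times\{s=0\},\qquad B_m=B\times\{t=0\}.
\]
Adding $s_\ell t_\ell$ does not change the monodromy eigenvalues, so $Z_m$ is a topological manifold near $0$ by Lemma~\ref{lem-milnor}. Applying Lemma~\ref{lem-product} $m$ times gives $(A_m\cdot B_m)_{Z_m}=r$.

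A hypersurface has $k$-rational singularities if and only if its minimal exponent $\widetilde\alpha$ is greater than $k+1$ \cite{FL,MP}. By the Thom--Sebastiani formula \cite{Saito}, the minimal exponent of $Z_m$ at $0$ is $\widetilde\alpha_0(f)+m>m$. So $m=k+1$ gives the required example.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-dichotomy}]
If $\min\{a,b\}=1$, then one of the two subvarieties is a divisor, and Theorem~\ref{thm-positive}\eqref{it-div} applies. Otherwise, take $r=-1$ and consider
\[
A\times\CC^{a-2}\times\{0\}\quad\text{and}\quad B\times\{0\}\times\CC^{b-2}\quad\text{inside}\quad Z\times\CC^{a-2}\times\CC^{b-2}.
\]
Their intersection number is $-1$ by the K\"unneth formula.
\end{proof}

\subsection{A rational singularity, and quadric cones}

\begin{example}\label{ex-rational}
In \S\ref{sec-formula}, take $p=6$, $j=1$, $(\alpha,\beta)=(u,v)$, and
\[
g=z^2v+v^6+u^5,\qquad G=z(zv-xu)+u^4(u-z)+v^5(v-x).
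\]
The weights are $\wt(x)=\wt(z)=\frac5{12}$, $\wt(y)=\wt(v)=\frac16$ and $\wt(u)=\frac15$. The monomials $xzu$, $u^4z$ and $v^5x$ have weight greater than $1$, which gives (a). Condition (b) is clear. Each relevant monodromy eigenvalue is a primitive fifth root of unity times a twelfth root of unity, which gives (c).

To compute $(C\cdot C')_W$, put $W_\lambda=V(g-\lambda u^4z)$, so that $W_1=W$. Let $b(z,\lambda)$ be the holomorphic solution of
\[
b+z^{13}b^6=\lambda-1,\qquad b(0,\lambda)=\lambda-1 .
\]
The curve $C'_\lambda=\{u=z,\ v=z^3b(z,\lambda)\}$ lies on $W_\lambda$ and meets $C=V(u,v)$ only at $0$. We have $C_1'=C'$. On $W_0$ we have $\divi(v)=5C$, and $v$ vanishes to order $3$ on $C'_0$. Lemma~\ref{lem-conservation} therefore gives $(C\cdot C')_W=\frac35$, and Proposition~\ref{prop-formula} gives
\[
(A\cdot B)_Z=1-\frac65=-\frac15 .
\]
The five weights add up to $\frac{41}{30}>1$, so the principal part defines a rational singularity. Rescaling by the weights exhibits $(Z,0)$ as a small deformation of it, so $(Z,0)$ is rational as well \cite{Elkik}.
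\end{example}

\begin{example}\label{ex-quadric}
For $k\geq0$, let $Z=V(s_1t_1+\dots+s_{k+2}t_{k+2})$. Its minimal exponent is $k+2$, so it is $k$-rational and $\HRH(Z)\geq k$. The subspaces $\{s=0\}$ and $\{t=0\}$ have codimension $k+1$ in $Z$ and violate the dimension inequality. Thus $\HRH(Z)=k$, and Theorem~\ref{thm-positive}\eqref{it-hyp} fails for $c=\HRH(Z)+1$.
\end{example}

\end{document}
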